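\documentclass[oneside]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage{hyperref}

\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\cf}{cf}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\dom}{dom}
\newcommand{\bB}{\mathbb{B}}
\newcommand{\bL}{\mathbb{L}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bS}{\mathbb{S}}
\newcommand{\Sig}[1]{\boldsymbol{\Sigma}^0_{#1}}
\newcommand{\Pii}[1]{\boldsymbol{\Pi}^0_{#1}}
\newcommand{\res}{\mathord{\upharpoonright}}
\newcommand{\kk}{{}^{\kappa}\kappa}
\newcommand{\cantor}{{}^{\omega}2}
\newcommand{\bv}[1]{\lVert #1\rVert}

\theoremstyle{definition}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem*{theorem*}{Theorem}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{proposition}[lemma]{Proposition}
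\newtheorem{claim}[lemma]{Claim}
\newtheorem{fact}[lemma]{Fact}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}

\title{The Possible Lengths of Generalized Borel Hierarchies}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\kappa=\kappa^{<\kappa}$ be regular. We determine which lengths of the $\kappa$-Borel hierarchy can always be imposed on the ground model subspaces of ${}^\kappa\kappa$ by ${<}\kappa$-closed, $\kappa^+$-c.c.\ forcing. An increasing assignment of lengths to cardinalities can be realized if it is continuous at cardinals of cofinality ${\leq}\kappa$ and takes limit values of cofinality ${<}\kappa$ only there. Over a suitable ground model nothing else can be realized. For $\kappa=\omega$ we also control all separable metrizable spaces of the extension at once, and obtain a model in which the lengths attained by uncountable spaces are exactly the nonzero even ordinals ${\leq}\omega_1$, as asked by A.~Miller. For successor $\kappa$ we show in ZFC that such control of all spaces is impossible.
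\end{abstract}

\subjclass[2020]{Primary: 03E15; Secondary: 03E35, 54H05}
\keywords{Generalized descriptive set theory, Borel hierarchy, $\alpha$-forcing, Baire order}

\maketitle

\section{Introduction}

The \emph{order} $\ord(X)$ of a separable metrizable space $X$ is the least $\alpha$ such that all Borel subsets of $X$ are $\Sig{\alpha}$. It is at most $2$ for countable spaces and is $\omega_1$ for spaces containing a Cantor set. Between these extremes it depends heavily on the model of set theory, as Miller \cite{Mil79,Mil95} showed by means of his $\alpha$-forcing.

For a regular $\kappa=\kappa^{<\kappa}$ and $X\subseteq\kk$, the length $\ord_\kappa(X)$ of the $\kappa$-Borel hierarchy is defined in the same way. Agostini, Chapman, Motto Ros and Pitton \cite{ACMP} proved that if $\kappa$ is uncountable and $|X|>\kappa$, then $\ord_\kappa(X)$ can be forced to take any finite value above $1$. Chapman \cite[Theorem~7.1]{Cha} extended this to all successor ordinals below $\kappa^+$ and to $\kappa^+$ itself. He reached a limit ordinal $\delta$ under the hypothesis $\cf|X|=\cf\delta$ \cite[Theorem~7.2]{Cha}. His most general result treats all ground model spaces together.

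\begin{theorem*}[{\cite[Theorem~7.6]{Cha}}]
Let $\kappa$ be uncountable and let $f$ be an increasing function from the cardinals in $(\kappa,2^\kappa]$ to $[2,\kappa^+]$. Assume that $f$ is continuous at every limit cardinal, and that its value at every successor cardinal is a successor ordinal or $\kappa^+$. Then in some ${<}\kappa$-closed, $\kappa^+$-c.c.\ extension, every ground model space $X$ with $|X|>\kappa$ has order $f(|X|)$.
\end{theorem*}

Here and below, ``increasing'' is meant in the weak sense. The theorem leaves open which limit ordinals can occur, how much continuity is needed, and whether the new spaces of the extension can be controlled. The first two questions are settled by the following notion, in which $\kappa=\omega$ is allowed.

\begin{definition}\label{def:adm}
A function $f$ from the cardinals in $(\kappa,2^\kappa]$ to $[2,\kappa^+]$ is \emph{admissible} if
\begin{enumerate}
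\item $f$ is increasing,
\item if $\cf\lambda\leq\kappa$, then $f(\lambda)=\sup_{\kappa<\lambda'<\lambda}f(\lambda')$,
\item if $\cf\lambda>\kappa$, then $f(\lambda)$ is not a limit ordinal of cofinality ${<}\kappa$.
\end{enumerate}
\end{definition}

Chapman's functions are admissible. An admissible function may in addition take limit values of cofinality $\kappa$ at successor cardinals, and may jump at limit cardinals of cofinality ${>}\kappa$.

\begin{theorem*}[Theorems~\ref{th:ground} and~\ref{th:optimal}]
For every admissible $f$ there is a ${<}\kappa$-closed, $\kappa^+$-c.c.\ extension in which every ground model space $X$ with $|X|>\kappa$ has order $f(|X|)$.

Conversely, assume that $\lambda^{<\kappa}=\lambda$ whenever $\cf\lambda>\kappa$. Then $V$ has a ${<}\kappa$-closed, $\kappa^+$-c.c.\ extension $V_1$ such that, in every further extension of this kind, the orders of the spaces $X\in V$ with $|X|>\kappa$ are given by an admissible function of $|X|$.
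\end{theorem*}

In particular, any space of size ${>}\kappa$ can be given any limit order of cofinality $\kappa$. For limit ordinals of smaller cofinality the corresponding statement is not provable, and the hypothesis $\cf|X|=\cf\delta$ is exactly what is needed (Corollary~\ref{cor:single}). For instance, if $\kappa=\omega_1$, a space of size $\aleph_2$ can always be given order $\omega_1$, but consistently it cannot be given order $\omega$. The method also produces a set of reals of size $\aleph_1$ and order $\omega$ all of whose subsets are relatively Borel (Corollary~\ref{cor:Qomega}). Problem~7.7 of Miller's list \cite{Mil96} asks whether such a set is impossible.

The answer to the third question depends on $\kappa$.

\begin{theorem*}[Theorem~\ref{th:all}]
Let $f$ be an increasing function from the uncountable cardinals to $[2,\omega_1]$ which attains the value $\omega_1$. Assume that $f$ is continuous at singular cardinals, and that its value at every regular cardinal is a successor ordinal or $\omega_1$. Then in some c.c.c.\ extension, \emph{every} uncountable separable metrizable space $X$ has order $f(|X|)$.
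\end{theorem*}

Miller \cite[Theorem~22]{Mil79} obtained models in which the orders of uncountable sets of reals form a final segment of $[2,\omega_1]$, and he asked whether they can be the even ordinals \cite[Problem~7.3]{Mil96}. Corollary~\ref{cor:spectrum} shows that they can. We know of no earlier solution to either of his two problems. However, \cite[Section~6]{Cha} announces forthcoming work on iterations which control all spaces of the final model for $\kappa=\omega$. We have not seen that work, and it may overlap with Section~\ref{sec:iter}.

\begin{theorem*}[Theorem~\ref{th:succ}]
Let $\kappa$ be a successor cardinal. If some space of size $\lambda$ has order greater than $2$, then some space of size $\lambda$ has order $\kappa^+$.
\end{theorem*}

So for successor $\kappa$, the restriction to ground model spaces cannot be removed for any $f$ taking a value other than $2$ and $\kappa^+$.

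Section~\ref{sec:prelim} fixes notation. Section~\ref{sec:alpha} presents a variant of the $\alpha$-forcing of Miller and Chapman, with Miller's rank argument in the form of a retagging lemma in the style of Steel \cite{Ste}. Section~\ref{sec:ground} treats ground model spaces. Unlike \cite{Cha}, it uses no long iteration: we make all ground model functions piecewise continuous and compute the complexity of a set directly from its name. This is close in spirit to the preservation of $Q$-sets in \cite{JS}. Section~\ref{sec:iter} treats $\kappa=\omega$. Its main step is an analogue of the complexity calculation for Vaught transforms \cite{Vau}, proved by a compactness argument like the one Miller used for eventually different forcing \cite{Mil81}. Section~\ref{sec:succ} treats successor cardinals, using a guessing device of the kind found in \cite{Hyt}.

\section{Preliminaries and notation}\label{sec:prelim}

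\subsection{Topology}
Throughout, $\kappa$ is an infinite regular cardinal with $\kappa^{<\kappa}=\kappa$. A set is \emph{small} if it has size ${<}\kappa$. As in \cite{Cha}, a \emph{small limit} is a limit ordinal of cofinality ${<}\kappa$. There are none if $\kappa=\omega$.

A \emph{space} is a subset $X$ of $\kk$, with the topology generated by the sets $[t]=\{x:t\subseteq x\}$ for $t\in{}^{<\kappa}\kappa$. The class $\Sig{1}(X)$ consists of the open sets, and $\Pii{\alpha}(X)$ of the complements of sets in $\Sig{\alpha}(X)$. For $\alpha>1$, the class $\Sig{\alpha}(X)$ consists of the unions of $\kappa$ sets from $\bigcup_{1\leq\beta<\alpha}\Pii{\beta}(X)$. ``Borel'' means $\kappa$-Borel, and $\ord_\kappa(X)$ is the least $\alpha\leq\kappa^+$ such that every Borel subset of $X$ is $\Sig{\alpha}(X)$.

If $Y\subseteq X$, then $\ord_\kappa(Y)\leq\ord_\kappa(X)$. Spaces of size ${\leq}\kappa$ have order at most $2$. Larger spaces are not discrete, so they have order at least $2$.

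\begin{fact}\label{fact:int}
$\Sig{\alpha}(X)$ is closed under finite intersections. Unless $\alpha$ is a small limit, it is closed under small intersections.
\end{fact}

\begin{proof}
For $\alpha=1$ use the regularity of $\kappa$. For $\alpha>1$ the class $\bigcup_{\beta<\alpha}\Pii{\beta}(X)$ has the stated closure properties. Now apply the distributive law and $\kappa^{<\kappa}=\kappa$.
\end{proof}

A function $g:X\to Y$ is \emph{piecewise continuous} if $X$ is the union of $\kappa$ relatively closed sets on each of which $g$ is continuous. In that case $g^{-1}[B]\in\Sig{\alpha}(X)$ whenever $B\in\Sig{\alpha}(Y)$ and $\alpha\geq2$.

\subsection{Forcing}
Stronger conditions are smaller. We identify conditions with their images in the Boolean completion, and write $\bv{\varphi}$ for Boolean values.

For a subset $S$ of a complete Boolean algebra put $\Pi_0(S)=S$. For $\xi\geq1$, let $\Sigma_\xi(S)$ consist of the joins of arbitrary subsets of $\bigcup_{\zeta<\xi}\Pi_\zeta(S)$, and let $\Pi_\xi(S)$ consist of their complements. By induction,
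\begin{equation}\label{eq:base}
S\subseteq\Sigma_1(S')\quad\text{implies}\quad\Sigma_\xi(S)\subseteq\Sigma_\xi(S')\text{ for all }\xi\geq1.
\end{equation}
If $S$ is a subalgebra, the classes $\Pi_\xi(S)$, $\xi\geq0$, increase with $\xi$ and are closed under finite meets.

\begin{lemma}\label{lem:code}
Let $\bP$ be ${<}\kappa$-closed and $\kappa^+$-c.c., let $Y\in V$ be a space, and let $\dot B$ be a name for a set in $\Sig{\alpha}(Y)$, where $1\leq\alpha<\kappa^+$. Then there is $S\subseteq\bP$ with $|S|\leq\kappa$ such that $\bv{y\in\dot B}\in\Sigma_\alpha(S)$ for all $y\in Y$.
\end{lemma}

\begin{proof}
For $\alpha=1$ we have $\bv{y\in\dot B}=\bigvee_{t\subseteq y}\bv{[t]\cap Y\subseteq\dot B}$. Each of the $\kappa$ values $\bv{[t]\cap Y\subseteq\dot B}$ is a join of at most $\kappa$ conditions, and we collect these in $S$. For $\alpha>1$, choose names $\dot B_{\zeta,i}$ for $\Sig{\zeta}(Y)$ sets, where $1\leq\zeta<\alpha$ and $i<\kappa$, such that $\dot B=\bigcup_{\zeta,i}(Y\setminus\dot B_{\zeta,i})$ is forced. Take the union of the sets given by the induction hypothesis.
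\end{proof}

\section{$\alpha$-forcing with labelings}\label{sec:alpha}

Our conditions carry witnesses for all their negative statements. This takes the place of the criticality constraint of \cite{Cha}.

\subsection{Labelings}
For $1\leq\alpha<\kappa^+$ fix a forest $F=F_\alpha$ of $\kappa$ well-founded trees with the following properties.
\begin{itemize}
\item Every root has rank $\alpha$. The nodes of rank $0$ are the leaves.
\item A node of rank $\xi+1$ has $\kappa$ children, all of rank $\xi$.
\item A node of limit rank $\delta$ has $\cf\delta$ children. Their ranks form a strictly increasing sequence of successor ordinals cofinal in $\delta$.
\end{itemize}
Write $F^{\leq\zeta}$ for the forest of nodes of rank ${\leq}\zeta$, and $F(\eta)$ for the tree consisting of $\eta$ and its descendants. A node whose rank is a small limit is a \emph{small limit node}.

\begin{definition}
Let $F'$ be one of $F$, $F^{\leq\zeta}$, $F(\eta)$. A \emph{labeling} of $F'$ is a small partial function $\ell:F'\to2$ such that
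\begin{enumerate}
\item $\dom\ell$ is closed under taking parents in $F'$,
\item $\dom\ell$ contains all children of every small limit node in $\dom\ell$,
\item a non-leaf $\eta\in\dom\ell$ has value $0$ if and only if some child of $\eta$ has value $1$.
\end{enumerate}
\end{definition}

If a small union of labelings of $F'$ is a function, then it is a labeling. The restriction of a labeling of $F$ to $F^{\leq\zeta}$ or $F(\eta)$ is a labeling. By induction on rank, each $F(\eta)$ has labelings giving $\eta$ either value. Indeed, for the value $0$ give one child the value $1$, and at a small limit node give all remaining children the value $0$.

\begin{lemma}\label{lem:free}
Let $m$ be a labeling of $F^{\leq\zeta}$ and let $\rk\eta>\zeta$.
\begin{enumerate}
\item $m\res F(\eta)$ extends to a labeling of $F(\eta)$ giving $\eta$ the value $0$.
\item If all children of $\eta$ have rank ${>}\zeta$, it also extends to one giving $\eta$ the value $1$.
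\end{enumerate}
\end{lemma}

\begin{proof}
We use induction on $\rk\eta$. Call a child $\nu$ of $\eta$ \emph{needed} if $F(\nu)$ meets $\dom m$ or if $\eta$ is a small limit node. The set of needed children is small. For each of them choose a nonempty labeling of $F(\nu)$ extending $m\res F(\nu)$. If $\rk\nu>\zeta$, choose it with value $0$ at $\nu$, by induction. If $\rk\nu\leq\zeta$, then $m\res F(\nu)$ is itself a labeling and we use it unless it is empty. This proves (2).

For (1) we also need a child with value $1$. If $\eta$ has $\kappa$ children, label the tree of a child which is not needed. Otherwise $\eta$ is a small limit node. It has a child $\nu$ of successor rank at least $\zeta+2$, and for this child we use (2) in place of the choice made above.
\end{proof}

\begin{lemma}[Amalgamation]\label{lem:amal}
Let $\zeta<\alpha$, let $\ell$ be a labeling of $F$, and let $m$ be a labeling of $F^{\leq\zeta}$. Suppose that $\ell\cup m$ is a function and that no node with $\ell$-value $1$ has a child with $m$-value $1$. Then $\ell\cup m$ extends to a labeling of $F$ in which all new roots have value $0$.
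\end{lemma}

\begin{proof}
Consider the nodes $\eta\notin\dom\ell$ such that $F(\eta)$ meets $\dom m$, and $\eta$ is a root or has its parent in $\dom\ell$. They form a small set. Their trees $F(\eta)$ are pairwise disjoint, avoid $\dom\ell$, and cover $\dom m\setminus\dom\ell$. If $\rk\eta\leq\zeta$, add $m\res F(\eta)$ to $\ell$. Otherwise add a labeling given by Lemma~\ref{lem:free}(1). Nodes with $\ell$-value $1$ acquire only children with value $0$, so the result is a labeling.
\end{proof}

In particular, any node $\eta\notin\dom\ell$ can be added to $\ell$ with value $0$, without giving a new root the value $1$. For a root this is clear. Otherwise apply the lemma with $\zeta=\rk\eta$ and a labeling $m$ of $F(\eta)$.

Call $\ell$ \emph{$\xi$-saturated} if $\dom\ell$ contains every node of rank ${<}\xi$ whose parent lies in $\dom\ell$ and has rank ${>}\xi$. Such a parent has limit rank and only a small set of such children. Attaching labelings with value $0$ at the missing children adds no node of rank ${>}\xi$. So every labeling has a $\xi$-saturated extension with the same roots.

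\subsection{The forcing}
A \emph{leaf assignment} is a small partial function $c$ from the leaves of $F$ to (codes for) small unions of basic open sets. Such unions are clopen, and there are $\kappa$ leaf assignments. For $x\in\kk$, let $c^x$ be the labeling of $F^{\leq0}$ with domain $\dom c$ such that $c^x(\nu)=1$ if and only if $x\in c(\nu)$.

A labeling $\ell$ of $F$ \emph{fits $c$ at $x$} if $\ell$ and $m=c^x$ satisfy the hypotheses of Lemma~\ref{lem:amal}. Then $\ell$ can be extended to contain $c^x$, with all new roots getting value $0$. Every labeling which contains $c^x$ fits $c$ at $x$. We perform this extension tacitly before enlarging a labeling in a condition.

\begin{definition}
For spaces $A\subseteq X$, the forcing $\bL_\alpha(A,X)$ consists of all $p=(c_p,\langle\ell^p_x:x\in X\rangle)$ such that
\begin{enumerate}
\item $c_p$ is a leaf assignment, and each $\ell^p_x$ is a labeling of $F_\alpha$ which fits $c_p$ at $x$,
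\item the set of $x$ with $\ell^p_x\neq\emptyset$, called the points \emph{mentioned} by $p$, is small,
\item if $\ell^p_x$ gives some root the value $1$, then $x\in A$.
\end{enumerate}
It is ordered by coordinatewise extension. We write $\bL_\alpha(X)$ for $\bL_\alpha(X,X)$.
\end{definition}

\begin{fact}\label{fact:comp}
Conditions $p,q$ are compatible if and only if $c_p\cup c_q$ and all $\ell^p_x\cup\ell^q_x$ are functions and the labelings of each condition fit the leaf assignment of the other. In that case their union is a condition.
\end{fact}

\begin{lemma}\label{lem:generic}
$\bL_\alpha(A,X)$ is ${<}\kappa$-closed and $\kappa^+$-c.c. A generic filter $G$ yields total functions $L_x=\bigcup_{p\in G}\ell^p_x$ on $F_\alpha$. The set $G_\eta=\{x\in X:L_x(\eta)=1\}$ is clopen in $X$ if $\eta$ is a leaf, and is $\Pii{\rk\eta}(X)$ otherwise. Finally, $A=\bigcup\{G_\rho:\rho\text{ a root}\}$, so $A\in\Sig{\alpha+1}(X)$.
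\end{lemma}

\begin{proof}
The union of a small decreasing sequence of conditions is a condition. Among $\kappa^+$ conditions, the $\Delta$-system lemma gives two with the same leaf assignment and the same labelings at the points mentioned by both. These two are compatible.

The functions $L_x$ are total by the remark after Lemma~\ref{lem:amal}. To put a leaf $\nu$ into $\dom c_p$, first add it to the labelings of all mentioned points. Then choose a small union of basic open sets containing exactly those mentioned points which give $\nu$ the value $1$. Hence $G_\nu$ is clopen. For a non-leaf $\eta$, the set $G_\eta$ is the intersection of the complements of the sets $G_\nu$ for children $\nu$ of $\eta$. This gives its complexity.

If $x\in A$, any condition can be extended by giving $x$ the value $1$ at the root of a tree which the condition does not use. If $x\notin A$, all roots get value $0$.
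\end{proof}

\subsection{Retagging}
Let $\bS$ be a forcing with a greatest element. Suppose that a leaf assignment $c_s$ for $F_\alpha$ is attached to each $s\in\bS$, and that $s'\leq s$ implies $c_{s'}\supseteq c_s$. Given sets of points $E$ and $A$, let $\bS[E]$ consist of the pairs $(s,\vec\ell\,)$ with $s\in\bS$ and $(c_s,\vec\ell\,)\in\bL_\alpha(A\cap E,E)$, ordered coordinatewise. We identify $s$ with the pair having only empty labelings, and compute $\Sigma_\xi(\bS)$ in the completion of $\bS[E]$.

For example, for any $E\subseteq X$ we have $\bL_\alpha(A,X)=\bS[E]$, where $\bS$ consists of the conditions mentioning no point of $E$.

\begin{lemma}[Retagging]\label{lem:retag}
Let $b\in\Sigma_\alpha(\bS)$, and let $p\in\bS[E]$ be compatible with $b$. Then there is $q\leq p$ with $q\leq b$ such that, for all $x\in E$ and all roots $\rho$, if $\ell^q_x(\rho)=1$ then $\ell^p_x(\rho)=1$.
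\end{lemma}

\begin{proof}
Call $(s,\vec\ell\,)$ a \emph{$\xi$-witness} for $d$ if $d$ lies above every condition $(s',\vec m)$ such that
\begin{equation}\label{eq:wit}
s'\leq s\quad\text{and}\quad m_x\supseteq\ell_x\res F^{\leq\xi}\text{ for all }x\in E.
\end{equation}
Extensions of $\xi$-witnesses are $\xi$-witnesses. We show by induction on $\xi<\alpha$ that for $d\in\Pi_\xi(\bS)$ the $\xi$-witnesses for $d$ are dense below $d$.

If $\xi=0$, then $d\in\bS$, and any condition whose first coordinate extends $d$ in $\bS$ is a witness.

Let $\xi>0$ and $d=\neg\bigvee_i d_i$, with $d_i\in\Pi_{\zeta_i}(\bS)$ and $\zeta_i<\xi$. We claim that every $(s,\vec\ell\,)\leq d$ with $\xi$-saturated labelings is a $\xi$-witness. Suppose that $(s',\vec m)$ satisfies \eqref{eq:wit} and is not below $d$. Extending it, we may assume that it is a $\zeta_i$-witness for some $d_i$, and that $m_x\supseteq c_{s'}^x$ whenever $\ell_x$ or $m_x$ is nonempty.

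For each such $x$, Lemma~\ref{lem:amal} applies to $\ell_x$ and $m_x\res F^{\leq\zeta_i}$. Their union is a function by \eqref{eq:wit}. Suppose that $\ell_x(\eta)=1$ and that $\nu$ is a child of $\eta$ of rank ${\leq}\zeta_i$. If $\rk\eta\leq\xi$, then $m_x(\eta)=1$. If $\rk\eta>\xi$, then $\ell_x(\nu)=0$ by saturation, so $m_x(\nu)=0$. In both cases $m_x$ does not give $\nu$ the value $1$.

The amalgamated labelings $\ell'_x$ contain $c^x_{s'}$ and give no new root the value $1$. So $(s',\vec\ell\,')$ is a condition. It extends $(s,\vec\ell\,)$, and it lies below $d_i$ because $(s',\vec m)$ is a $\zeta_i$-witness. This contradiction completes the induction.

Now choose $\xi<\alpha$ and $d\in\Pi_\xi(\bS)$ such that $d\leq b$ and $d$ is compatible with $p$. Take a $\xi$-witness $(s,\vec m)\leq p$ for $d$ in which every nonempty $m_x$ contains $c_s^x$. Amalgamating each $\ell^p_x$ with $m_x\res F^{\leq\xi}$ gives the labelings of the required $q$, whose first coordinate is $s$.
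\end{proof}

\begin{corollary}\label{cor:notsigma}
Let $\alpha\geq2$ and $E=A=\{y\}$. If $\rho$ is a root and $0\neq a\in\Sigma_1(\bS)$, then $a\wedge\bv{L_y(\rho)=1}\notin\Sigma_\alpha(\bS)$.
\end{corollary}

\begin{proof}
Call this element $b$. Take $s\in\bS$ below $a$. Lemma~\ref{lem:free}(2), applied with $\zeta=0$ and $m=c_s^y$, shows that $b\neq0$. If $b\in\Sigma_\alpha(\bS)$, Lemma~\ref{lem:retag} applied to the greatest condition gives $q\leq b$ which does not give $\rho$ the value $1$. Some extension of $q$ gives $\rho$ the value $0$, which is absurd.
\end{proof}

\section{Setting $\ord_\kappa$ for ground model spaces}\label{sec:ground}

\begin{theorem}\label{th:ground}
If $f$ is admissible, there is a ${<}\kappa$-closed, $\kappa^+$-c.c.\ forcing $\bP$ such that
\[
V^{\bP}\models\ord_\kappa(X)=f(|X|)\text{ for every space }X\in V\text{ with }|X|>\kappa.
\]
\end{theorem}

\subsection{The construction}
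Let $Z=\kk\cap V$ and $I=\{\alpha:2\leq\alpha<f(2^\kappa)\}$. For $\alpha\in I$, let $\lambda_\alpha$ be least with $f(\lambda_\alpha)>\alpha$. By Definition~\ref{def:adm}(2) we have $\cf\lambda_\alpha>\kappa$.

We shall force with $\bL_\alpha(Z)$ for each $\alpha\in I$, adding labelings $L^\alpha_x$ and sets $G^\alpha_\eta$. At the same time we make certain functions $g_j:X_j\to{}^{D_j}\kappa$ piecewise continuous. They are indexed by a set $J\in V$ of \emph{tasks} of two kinds.
\begin{itemize}
\item[(a)] Every function $g:Z\to Z$ in $V$ is a task $j$, with $X_j=Z$, $D_j=\kappa$ and $g_j=g$.
\item[(b)] Every pair $j=(\alpha,X)\in V$ with $\alpha\in I$, $X\subseteq Z$ and $|X|<\lambda_\alpha$ is a task, with $X_j=X$, $D_j=F_\alpha$ and $g_j(x)=L^\alpha_x$.
\end{itemize}

\begin{definition}
A condition $p\in\bP$ is a function on $I\cup J$ with small support such that:
\begin{enumerate}
\item For $\alpha\in I$, $p(\alpha)\in\bL_\alpha(Z)$.
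\item For $j\in J$, $p(j)=(n,P)$. Here $n:X_j\to\kappa$ is a small partial function, and $P$ is a small set of \emph{promises} $(i,t,d,v)\in\kappa\times{}^{<\kappa}\kappa\times D_j\times\kappa$.
\item Suppose $p(j)=(n,P)$, $(i,t,d,v)\in P$, $n(x)=i$ and $t\subseteq x$. If $j$ is of kind (a), then $g_j(x)(d)=v$. If $j=(\alpha,X)$, then $\ell_x^{p(\alpha)}(d)$ is defined and equals $v$.
\end{enumerate}
The order is coordinatewise extension. The points \emph{mentioned} by $p$ are those mentioned by some $p(\alpha)$ or lying in the domain of some $n$.
\end{definition}

Call $K\subseteq I\cup J$ \emph{closed} if $(\alpha,X)\in K$ implies $\alpha\in K$. Let $\bP_K$ be the set of conditions supported in $K$. For a generic $G$, let $C_{j,i}$ be the set of $x$ to which some condition in $G$ assigns $n(x)=i$ at coordinate $j$.

\begin{lemma}\label{lem:P}
$\bP$ is ${<}\kappa$-closed and $\kappa^+$-c.c., and $\bP_K$ is a complete subforcing for every closed $K$. In $V[G]$, the sets $C_{j,i}$, $i<\kappa$, are closed in $X_j$ and cover $X_j$, and $g_j$ is continuous on each of them.
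\end{lemma}

\begin{proof}
Unions of small decreasing sequences are conditions. Given $\kappa^+$ conditions, we may assume that their supports form a $\Delta$-system, and so do their sets of mentioned points. We may also assume that at the common coordinates they have the same leaf assignments, the same promises, and the same data about the common points. Then the union of any two is a condition.

If $K$ is closed, then $p\res K\in\bP_K$. If $q\in\bP_K$ extends $p\res K$, then $q$ together with the remaining coordinates of $p$ is a condition. So $\bP_K$ is a complete subforcing.

Let $p(j)=(n,P)$ and $x\in X_j$. If $x\notin\dom n$, we can assign to $x$ an index occurring in no promise. So let $x\in\dom n$ and $d\in D_j$. Extending $p$ if necessary, assume that it determines the value $v=g_j(x)(d)$. Choose $t\subseteq x$ such that $[t]$ contains no other point of $\dom n$.

We may add the promise $(n(x),t,d,v)$. Thus each coordinate of $g_j$ is locally constant on each $C_{j,i}$. Small intersections of open sets are open, so $g_j$ is continuous there. For $i\neq n(x)$ we may add both $(i,t,d,0)$ and $(i,t,d,1)$, which forces $C_{j,i}\cap[t]=\emptyset$. Thus $C_{j,i}$ is closed.
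\end{proof}

So in $V[G]$ every ground model function between ground model spaces is piecewise continuous. Applying this to two-valued functions shows that every ground model subset of $Z$ is $\Sig{2}(Z)$. By Fact~\ref{fact:int} it follows that for ground model spaces $X_i$ of size ${>}\kappa$,
\begin{equation}\label{eq:union}
\ord_\kappa\Big(\bigcup_{i<\kappa}X_i\Big)=\sup_{i<\kappa}\ord_\kappa(X_i).
\end{equation}
These three statements remain true in further extensions which preserve cardinals and add no small sequences.

\begin{lemma}\label{lem:upper}
If $X\in V$ is a space with $|X|>\kappa$, then $\ord_\kappa(X)\leq f(|X|)$ in $V[G]$.
\end{lemma}

\begin{proof}
If $\cf|X|\leq\kappa$, then in $V$ the space $X$ is a union of $\kappa$ spaces of smaller successor cardinality. By \eqref{eq:union} we may therefore assume $\cf|X|>\kappa$. Then $\delta=f(|X|)$ is not a small limit. We may also assume $\delta<\kappa^+$.

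Let $\dot B$ name a Borel subset $B$ of $X$. By the chain condition, its rank is forced to be bounded by a fixed ordinal below $\kappa^+$. Lemma~\ref{lem:code} gives a closed $K$ with $|K|\leq\kappa$ such that each $\bv{x\in\dot B}$ lies in the completion of $\bP_K$. So each of these values is a join of at most $\kappa$ conditions from $\bP_K$.

Enumerate the points mentioned by a condition in $\bP_K$ in a small sequence, and replace each point by its index. Call the resulting object a \emph{type} of the condition. There are at most $\kappa$ types. Sorting the conditions above by their position in the join and by type, we write $B$ as a union of $\kappa$ sets of the form
\[
B'=\{x\in X':p_x\in G\}.
\]
Here $X'\subseteq X$ and the function $x\mapsto p_x$ are in $V$, and all $p_x$ have one type. Since $X'\in\Sig{2}(X)$, it suffices to show that $B'\in\Sig{\delta}(X')$.

Let $z_k(x)$ be the $k$-th point of $p_x$. Each $z_k:X'\to Z$ lies in $V$, so it is piecewise continuous. As $\bP$ is ${<}\kappa$-closed, $G$ is ${<}\kappa$-directed. Hence $p_x\in G$ if and only if each single item of $p_x$ occurs in a member of $G$. The items concerning leaf assignments and promises do not depend on $x$. The others define sets of the following forms.
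\begin{itemize}
\item $\{x:z_k(x)\in C_{j,i}\}$. Here $z_k$ maps into $X_j$, so this set is $\Sig{2}(X')$.
\item $\{x:L^\alpha_{z_k(x)}(\eta)=v\}$ with $\alpha<\delta$. By the argument of Lemma~\ref{lem:generic}, both $G^\alpha_\eta$ and its complement are $\Sig{\alpha+1}(Z)$. So this set is $\Sig{\delta}(X')$.
\item $\{x:L^\alpha_{z_k(x)}(\eta)=v\}$ with $\alpha\geq\delta$. Then $|X|<\lambda_\alpha$, so $(\alpha,z_k[X'])$ is a task. Thus $z\mapsto L^\alpha_z$ is piecewise continuous on $z_k[X']$, and this set is $\Sig{2}(X')$.
\end{itemize}
So $B'$ is a small intersection of $\Sig{\delta}(X')$ sets, and Fact~\ref{fact:int} applies.
\end{proof}

\begin{lemma}\label{lem:lower}
Let $Y\in V$ be a space with $|Y|>\kappa$, let $2\leq\alpha<f(|Y|)$, and let $\rho$ be a root of $F_\alpha$. Then $G^\alpha_\rho\cap Y\notin\Sig{\alpha}(Y)$ in $V[G]$.
\end{lemma}

\begin{proof}
Suppose $p$ forces the contrary. Let $\dot B$ be a name which equals $G^\alpha_\rho\cap Y$ below $p$ and is empty below $\neg p$. Take $S$ from Lemma~\ref{lem:code}, and a closed $K\ni\alpha$ with $|K|\leq\kappa$ and $S\cup\{p\}\subseteq\bP_K$.

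We have $|Y|\geq\lambda_\alpha$ and $\cf\lambda_\alpha>\kappa$. So there is $y\in Y$ which is mentioned by no condition in $S\cup\{p\}$ and lies in no $X$ with $(\alpha,X)\in K$. Let $\bS$ consist of the conditions in $\bP_K$ whose labeling of $y$ at coordinate $\alpha$ is empty. No promise in $\bP_K$ can refer to this labeling. Hence $\bP_K=\bS[\{y\}]$, where $c_s$ is the leaf assignment of $s(\alpha)$. But
\[
p\wedge\bv{L^\alpha_y(\rho)=1}=\bv{y\in\dot B}\in\Sigma_\alpha(S)\subseteq\Sigma_\alpha(\bS),
\]
contradicting Corollary~\ref{cor:notsigma}.
\end{proof}

Since spaces of size ${>}\kappa$ have order at least $2$, Lemmas~\ref{lem:P}--\ref{lem:lower} prove Theorem~\ref{th:ground}.

\medskip
A set of reals is a \emph{$Q_\delta$-set} if it has order $\delta$ and all its subsets are relatively Borel.

\begin{corollary}\label{cor:Qomega}
Let $\kappa=\omega$ and assume Martin's axiom. If $X$ is a space with $\aleph_0<|X|<2^{\aleph_0}$ and $2\leq\delta<\omega_1$, then $X$ is a $Q_\delta$-set in a c.c.c.\ extension. In particular, there can be a $Q_\omega$-set of size $\aleph_1$.
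\end{corollary}

\begin{proof}
Apply Martin's axiom to the forcing for a single task $g:X\to X$, with the $|X|$ dense sets from the proof of Lemma~\ref{lem:P}. This shows that every such $g$ is already piecewise continuous in $V$. Now repeat the construction with $Z=X$, $I=[2,\delta)$ and $J=\emptyset$. The proof of Lemma~\ref{lem:lower} is unchanged. In the proof of Lemma~\ref{lem:upper} we may take $K=I$, which is countable, and the case $\alpha\geq\delta$ does not occur. That proof therefore applies to a name for an arbitrary subset of $X$.
\end{proof}

\subsection{Optimality}
Let $V_1$ be the extension given by Theorem~\ref{th:ground} for the constant function $2$. It involves only tasks of kind (a).

\begin{theorem}\label{th:optimal}
Let $W$ be a ${<}\kappa$-closed, $\kappa^+$-c.c.\ extension of $V_1$. There is a function $f$ such that, in $W$, $\ord_\kappa(X)=f(|X|)$ for all spaces $X\in V$ with $|X|>\kappa$. It satisfies clauses (1) and (2) of Definition~\ref{def:adm}. If $\lambda^{<\kappa}=\lambda$, then $f(\lambda)$ is not a small limit.
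\end{theorem}

\begin{proof}
Work in $W$. A bijection in $V$ between two spaces is piecewise continuous in both directions. So spaces in $V$ of the same size ${>}\kappa$ have the same order, and this defines $f$. Clause (1) follows by passing to subspaces, and clause (2) follows from \eqref{eq:union}.

\begin{claim}\label{cl:image}
Let $X\in V$, let $g:X\to X$ be in $V$, and let $D\in\Sig{\xi}(X)$ with $\xi\geq2$. Then $g[D]\in\Sig{\xi}(X)$.
\end{claim}

\begin{proof}[Proof of the claim]
Choose $h:g[D]\to D$ with $g(h(y))=y$. By the chain condition, applied to both extensions, the graph of $h$ is covered by the graphs of $\kappa$ functions $h_k:X\to X$ from $V$. Then
\[
g[D]=\bigcup_{k<\kappa}\big(h_k^{-1}[D]\cap\{y:g(h_k(y))=y\}\big).
\]
Each $h_k$ is piecewise continuous. The second set in each intersection lies in $V$, so it is $\Sig{2}(X)$.
\end{proof}

Let $X\in V$ have size $\lambda=\lambda^{<\kappa}$, and suppose that $\delta=\ord_\kappa(X)$ is a limit of cofinality $\mu<\kappa$. Fix ordinals $\delta_i\geq2$, $i<\mu$, cofinal in $\delta$, and Borel sets $B_i\notin\Sig{\delta_i}(X)$. Choose in $V$ a surjection $x\mapsto\langle g_i(x):i<\mu\rangle$ from $X$ onto ${}^\mu X$. It is still onto in $W$, since no small sequences were added.

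The set $B=\bigcap_{i<\mu}g_i^{-1}[B_i]$ is Borel, hence $\Sig{\delta}(X)$. So $B=\bigcup_{i<\mu}D_i$ with $D_i\in\Sig{\delta_i}(X)$. By Claim~\ref{cl:image}, $g_i[D_i]$ is a $\Sig{\delta_i}$ subset of $B_i$, and so it is a proper subset. Choose $y_i\in B_i\setminus g_i[D_i]$, and then $x\in X$ with $g_i(x)=y_i$ for all $i$. Then $x$ lies in $B$ but in no $D_i$, a contradiction.
\end{proof}

Suppose that $\lambda^{<\kappa}=\lambda$ whenever $\cf\lambda>\kappa$. This holds, for instance, after adding any number of Cohen subsets of $\kappa$ to a model of GCH. Then the assignments of orders to the spaces of $V$ of size ${>}\kappa$ which can be forced over $V_1$ are \emph{exactly} those given by admissible functions. For existence, extend the function by the value $\kappa^+$ and apply Theorem~\ref{th:ground} in $V_1$. In particular, spaces from $V$ of equal size ${>}\kappa$ cannot be given different orders over $V_1$; compare \cite[Remark~7.8]{Cha}.

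\begin{corollary}\label{cor:single}
Let $X$ be a space with $|X|>\kappa$, and let $2\leq\alpha\leq\kappa^+$. If $\alpha$ is not a small limit, or if $\cf\alpha=\cf|X|$, then $\ord_\kappa(X)=\alpha$ in some ${<}\kappa$-closed, $\kappa^+$-c.c.\ extension. In all other cases, under the cardinal arithmetic above, $V_1$ has no such extension. For $|X|=\kappa^+$ no assumption on cardinal arithmetic is needed.
\end{corollary}

\begin{proof}
Put $\lambda=|X|$. If $\alpha$ is not a small limit, the constant function $\alpha$ is admissible.

Suppose that $\alpha$ is a small limit and $\cf\alpha=\cf\lambda$, which is a case of \cite[Theorem~7.2]{Cha}. Take increasing sequences of cardinals $\theta_i$ and nonzero ordinals $\alpha_i$, for $i<\cf\alpha$, cofinal in $\lambda$ and $\alpha$. For $\lambda'<\lambda$ of cofinality ${>}\kappa$, put $f(\lambda')=\alpha_i+1$, where $i$ is least with $\lambda'\leq\theta_i$. Put $f=\kappa^+$ above $\lambda$, and define the remaining values by continuity. Then $f$ is admissible and $f(\lambda)=\alpha$.

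Conversely, let $f$ be admissible with $f(\lambda)$ a small limit. By clause (3), $\cf\lambda\leq\kappa$ and $f(\lambda')<f(\lambda)$ for all $\lambda'<\lambda$. Clause (2) then gives $\cf f(\lambda)=\cf\lambda$. For the last statement, note that $(\kappa^+)^{<\kappa}=\kappa^+$.
\end{proof}

\section{Iterating $\alpha$-forcing on the reals}\label{sec:iter}

In this section $\kappa=\omega$. We use $\bL_\alpha(A,\cantor)$, where $\cantor$ is the whole Cantor space of the current model. Labeling all reals, and not only those of the space we want to simplify, makes compactness available.

\subsection{A preservation theorem}
Fix an ordinal $2\leq\beta<\omega_1$ and a regular uncountable cardinal $\lambda$. Let $\langle\bP_\gamma,\dot\bQ_\gamma:\gamma<\theta\rangle$ be a finite support iteration with $\dot\bQ_\gamma=\bL_{\alpha_\gamma}(\dot A_\gamma,\cantor)$. Assume that each $\gamma$ falls under one of the following cases.
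\begin{itemize}
\item[(i)] $\dot A_\gamma=\cantor$ is forced.
\item[(ii)] $|\dot A_\gamma|\leq\lambda_\gamma$ is forced, for some $\lambda_\gamma<\lambda$.
\item[(iii)] $\alpha_\gamma\geq\beta$.
\end{itemize}

View the completions $\bB_\gamma$ of $\bP_\gamma$ as a chain of complete subalgebras of $\bB_\theta$. Let $\pi_\gamma(b)$ be the least element of $\bB_\gamma$ above $b$. The map $\pi_\gamma$ preserves joins, and $\pi_\gamma(a\wedge b)=a\wedge\pi_\gamma(b)$ for $a\in\bB_\gamma$.

For large $\chi$, let $M\prec H(\chi)$ contain all these objects and satisfy $M\cap\lambda\in\lambda$. Write $\Sigma^\gamma_\xi=\Sigma_\xi(\bB_\gamma\cap M)$ and $\Pi^\gamma_\xi=\Pi_\xi(\bB_\gamma\cap M)$. The joins defining these classes need not belong to $M$.

\begin{lemma}\label{lem:step}
If $\gamma\in M\cap\theta$ and $1\leq\xi\leq\beta$, then $\pi_\gamma[\Sigma^{\gamma+1}_\xi]\subseteq\Sigma^\gamma_\xi$.
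\end{lemma}

\begin{proof}
Let $G$ be $\bB_\gamma$-generic. Write $\bQ=\bL_\alpha(A,\cantor)$ for the next iterand, and put $N=\cantor\cap M[G]$. The quotient map $b\mapsto b/G$ takes $\bB_{\gamma+1}$ to the completion of $\bQ$. It preserves complements and joins of ground model families, and $\pi_\gamma(b)=\bv{b/\dot G\neq0}$.

Call a labeling \emph{anchored} if it gives some root the value $1$ and we are not in case (i). Let $\bQ^*$ be the set of conditions whose anchored labelings all belong to points of $N$.

\begin{claim}\label{cl:star}
If $b\in\Sigma^{\gamma+1}_\beta$ and $q\in\bQ^*$ is compatible with $b/G$, then some extension of $q$ in $\bQ^*$ lies below $b/G$.
\end{claim}

\begin{proof}[Proof of the claim]
In case (i), $\bQ^*=\bQ$ by definition. In case (ii) we have $\lambda_\gamma\subseteq M$, so $A\subseteq N$ and again $\bQ^*=\bQ$.

Otherwise $\alpha\geq\beta$. Write $\bQ=\bS[\cantor\setminus N]$, where $\bS$ consists of the conditions mentioning only points of $N$. If $a\in\bB_{\gamma+1}\cap M$, then $a/G\in M[G]$. By the c.c.c.\ and the elementarity of $M[G]$, it is a join of countably many conditions from $M[G]$, and these lie in $\bS$. By \eqref{eq:base}, $b/G\in\Sigma_\beta(\bS)\subseteq\Sigma_\alpha(\bS)$. Now apply Lemma~\ref{lem:retag}.
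\end{proof}

A \emph{box} $K$ consists of a leaf assignment $c$, pairwise incomparable $t_0,\dots,t_{n-1}\in{}^{<\omega}2$, nonempty labelings $\ell_0,\dots,\ell_{n-1}$, and a $\bB_\gamma$-name $\dot a_k\in M$ for a real for each anchored $\ell_k$. Every box belongs to $M$.

Let $K^G$ be the set of conditions in $\bQ$ which have leaf assignment $c$ and mention exactly $n$ points $x_k\in[t_k]$, with labelings $\ell_k$, where $x_k=\dot a_k^G$ for anchored $\ell_k$. Then $\bQ^*=\bigcup_KK^G$. We identify a member of $K^G$ with its tuple of points, and record two properties.

First, \emph{$K^G$ is compact}. Fitting $c$ is a clopen condition on each $x_k$, and the restriction involving $A$ is either void or concerns only the fixed coordinates. Lengthening the sequences $t_k$ gives boxes which form a base for $K^G$.

Second, \emph{compatibility is open}. Suppose $q\in K^G$ and $r\in R^G$ are compatible. Lengthen the sequences of both boxes along the points of $q$ and $r$. Go far enough that distinct points have disjoint neighborhoods, and that each neighborhood decides all clopen sets used by the two leaf assignments. By Fact~\ref{fact:comp}, every member of the first new box is compatible with every member of the second.

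For $b\in\bB_{\gamma+1}$ put
\[
[K,b]=\bv{\text{some }q\in K^{\dot G}\text{ lies below }b/\dot G}\in\bB_\gamma.
\]

\begin{claim}\label{cl:box}
If $\xi<\beta$ and $b\in\Pi^{\gamma+1}_\xi$, then $[K,b]\in\Pi^\gamma_\xi$ for every box $K$.
\end{claim}

\begin{proof}[Proof of the claim]
For $\xi=0$ we have $K,b\in M$, so $[K,b]\in M$.

Let $\xi>0$ and $b=\neg\bigvee_ib_i$, with $b_i\in\Pi^{\gamma+1}_{\zeta_i}$ and $\zeta_i<\xi$. Suppose that no member of $K^G$ lies below $b/G$. By Claim~\ref{cl:star}, each $q\in K^G$ is then compatible with a member of $\bQ^*$ lying below some $b_i/G$. By openness and compactness there are finitely many triples $(K_e,R_e,i_e)$, where $K_e$ and $R_e$ are boxes, such that
\begin{enumerate}
\item $K^G\subseteq\bigcup_eK_e^G$, and each member of $K_e^G$ is compatible with each member of $R_e^G$,
\item for each $e$, some member of $R_e^G$ lies below $b_{i_e}/G$.
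\end{enumerate}
Conversely, if such triples exist, then no member of $K^G$ lies below $b/G$.

For a fixed finite sequence of triples, the parameters of (1) lie in $M$, so its Boolean value is in $\Pi^\gamma_0$. The value of (2) is $\bigwedge_e[R_e,b_{i_e}]$. By induction, the meet of these two values lies in $\Pi^\gamma_\zeta$ for some $\zeta<\xi$. The element $\neg[K,b]$ is the join of these meets over all finite sequences of triples, so it lies in $\Sigma^\gamma_\xi$.
\end{proof}

Finally let $b\in\Pi^{\gamma+1}_\zeta$ with $\zeta<\xi\leq\beta$. Claim~\ref{cl:star}, applied to the greatest condition, gives $\pi_\gamma(b)=\bigvee_K[K,b]$. This lies in $\Sigma^\gamma_\xi$ by Claim~\ref{cl:box}. Since $\pi_\gamma$ preserves joins, the lemma follows.
\end{proof}

\begin{proposition}\label{prop:proj}
If $\gamma\leq\gamma'\leq\theta$ are in $M$ and $1\leq\xi\leq\beta$, then $\pi_\gamma[\Sigma^{\gamma'}_\xi]\subseteq\Sigma^\gamma_\xi$.
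\end{proposition}

\begin{proof}
We use induction on $\gamma'$. The successor step follows from Lemma~\ref{lem:step} by composing projections. Let $\gamma'$ be a limit and put $C=M\cap\gamma'$. We show by induction on $\xi$ that
\begin{equation}\label{eq:limit}
\text{every member of }\Sigma^{\gamma'}_\xi\text{ is a join of members of }\textstyle\bigcup_{\varepsilon\in C}\Sigma^\varepsilon_\xi.
\end{equation}
Together with the hypothesis for the ordinals in $C$, this gives the proposition for $\gamma'$ and $\xi$.

It suffices to consider $b\in\Pi^{\gamma'}_\zeta$ with $\zeta<\xi$. If $\zeta=0$, then $b$ is a join of countably many conditions from $M$, and each of them lies in some $\bP_\varepsilon$ with $\varepsilon\in C$.

If $\zeta>0$, then \eqref{eq:limit} for $\zeta$ shows that $b\in\bB_{\sup C}$ and that $\pi_\varepsilon(\neg b)\in\Sigma^\varepsilon_\zeta$ for all $\varepsilon\in C$. The element $\neg\pi_\varepsilon(\neg b)$ is the greatest member of $\bB_\varepsilon$ below $b$. Since $\bigcup_{\varepsilon\in C}\bP_\varepsilon$ is dense in $\bB_{\sup C}$, we get
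\[
b=\bigvee_{\varepsilon\in C}\neg\pi_\varepsilon(\neg b).
\]
The terms of this join lie in $\Pi^\varepsilon_\zeta\subseteq\Sigma^\varepsilon_\xi$.
\end{proof}

\begin{theorem}\label{th:preserve}
Suppose in addition that $\bQ_0=\bL_\beta(\cantor)$. Let $G_\rho$ be the set it adds at a root $\rho$. If $Y\subseteq\cantor$ is in the ground model and $|Y|\geq\lambda$, then $\bP_\theta$ forces $G_\rho\cap Y\notin\Sig{\beta}(Y)$.
\end{theorem}

\begin{proof}
Suppose $p$ forces the contrary. Let $\dot B$ name $G_\rho\cap Y$ below $p$ and the empty set below $\neg p$. Take a countable $S$ from Lemma~\ref{lem:code}. Choose $M$ as above with $|M|<\lambda$ and $S\cup\{p\}\subseteq M$, and pick $y\in Y\setminus M$.

Put $e=\bv{L_y(\rho)=1}\in\bB_1$. Then $p\wedge e=\bv{y\in\dot B}\in\Sigma^\theta_\beta$, so Proposition~\ref{prop:proj} gives $\pi_1(p)\wedge e\in\Sigma^1_\beta$.

Write $\bQ_0=\bS[\{y\}]$. Every member of $\bB_1\cap M$ is a join of conditions from $M$, and these do not mention $y$. Hence $0\neq\pi_1(p)\in\Sigma_1(\bS)$ and, by \eqref{eq:base}, $\pi_1(p)\wedge e\in\Sigma_\beta(\bS)$. This contradicts Corollary~\ref{cor:notsigma}.
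\end{proof}

\subsection{Setting the order of all spaces}

\begin{theorem}\label{th:all}
Let $f$ be an increasing function from the uncountable cardinals to $[2,\omega_1]$, with $f(\mu)=\omega_1$ for some $\mu$. Suppose that
\begin{enumerate}
\item if $\lambda$ is regular, then $f(\lambda)$ is a successor ordinal or $\omega_1$,
\item if $\lambda$ is singular, then $f(\lambda)=\sup_{\aleph_0<\lambda'<\lambda}f(\lambda')$.
\end{enumerate}
Then there is a c.c.c.\ extension in which $2^{\aleph_0}>\mu$ and every uncountable separable metrizable space $X$ has order $f(|X|)$. Moreover, if $f(|X|)<\omega_1$, then every subset of $X$ is Borel in $X$.
\end{theorem}

\begin{proof}
Let $\theta=(2^\mu)^+$, so that $\theta$ is regular and $\theta^\mu=\theta$. We iterate forcings $\bL_{\alpha_\gamma}(\dot A_\gamma,\cantor)$, $\gamma<\theta$, with finite support. There are two kinds of stages.
\begin{itemize}
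\item At an \emph{upward} stage, $\dot A_\gamma=\cantor$.
\item At a \emph{downward} stage there is an uncountable cardinal $\lambda_\gamma<\mu$ such that $f(\lambda_\gamma)=\alpha_\gamma+1$ and $|\dot A_\gamma|\leq\lambda_\gamma$ is forced.
\end{itemize}
Every subset of $\cantor$ of size ${\leq}\mu$ in the final model appears in an intermediate model. By bookkeeping, we arrange that each $\alpha\in[2,\omega_1)$ is used at cofinally many upward stages. We also arrange that if $f(\lambda)$ is a successor ordinal, then each set of size ${\leq}\lambda$ in the final model is $A_\gamma$ at cofinally many downward stages with $\lambda_\gamma=\lambda$.

The final model satisfies $2^{\aleph_0}=\theta$. A separable metrizable space of size below the continuum is zero-dimensional, so it embeds in $\cantor$. Every space of size ${>}\mu$ has a subspace of size $\mu$, and $f(\mu)=\omega_1$. It therefore suffices to treat uncountable $X\subseteq\cantor$ with $|X|\leq\mu$.

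For the upper bound, let $A\subseteq X$ and $f(|X|)<\omega_1$. If $f(|X|)$ is a successor ordinal, then $A$ is treated with $\lambda_\gamma=|X|$ at a stage after $X$ has appeared. Lemma~\ref{lem:generic} gives $A\in\Sig{f(|X|)}(X)$. If $f(|X|)$ is a limit, then (1) and (2) imply $\cf|X|=\omega$. So $A$ is a countable union of sets whose sizes are bounded by successor cardinals below $|X|$. By the same argument, each of these sets is $\Sig{\xi}(X)$ for some $\xi<f(|X|)$. Again $A\in\Sig{f(|X|)}(X)$.

For the lower bound, let $2\leq\beta<f(|X|)$, and let $\lambda$ be least with $f(\lambda)>\beta$. By (2), $\lambda$ is regular. Choose an upward stage $\gamma_0$ with $\alpha_{\gamma_0}=\beta$ after $X$ has appeared. Any downward stage with $\alpha_\gamma<\beta$ has $f(\lambda_\gamma)\leq\beta$, and so $\lambda_\gamma<\lambda$. Hence Theorem~\ref{th:preserve} applies in $V^{\bP_{\gamma_0}}$ to the rest of the iteration. It shows that $X$ has a $\Pii{\beta}$ subset which is not $\Sig{\beta}$ in the final model.
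\end{proof}

\begin{corollary}\label{cor:spectrum}
Let $C\subseteq[2,\omega_1]$ be closed with $\omega_1\in C$. Suppose that every countable limit ordinal in $C$ is a limit point of $C$. Then in some c.c.c.\ extension, $C$ is the set of orders of the uncountable separable metrizable spaces. In particular, it is consistent that the orders of the nondiscrete separable metrizable spaces are exactly the nonzero even ordinals ${\leq}\omega_1$.
\end{corollary}

\begin{proof}
Enumerate $C$ increasingly as $\langle\sigma_\xi:\xi\leq\tau\rangle$. Put $f(\aleph_{1+\xi})=\sigma_\xi$ for $\xi\leq\tau$, and $f=\omega_1$ at all larger cardinals. The hypotheses on $C$ give (1) and (2) of Theorem~\ref{th:all}. For the last statement, note that countable nondiscrete spaces have order $2$.
\end{proof}

\begin{remark}
The set of orders of uncountable spaces always contains $\omega_1$, and countable topological sums show that it is closed. So the only sets not decided by Corollary~\ref{cor:spectrum} are those with a countable limit ordinal as an isolated point. We do not know whether these can occur. Nor do we know whether all spaces of size $\aleph_1$ can have order $\omega$.
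\end{remark}

\section{Successor cardinals}\label{sec:succ}

\begin{theorem}\label{th:succ}
Let $\kappa=\mu^+$. If $X$ is a space with $\ord_\kappa(X)>2$, then there is a space $Y$ with $|Y|=|X|$ and $\ord_\kappa(Y)=\kappa^+$.
\end{theorem}

The first lemma adapts the classical proof that sets of reals of size less than $\mathfrak b$ have order at most $2$.

\begin{lemma}\label{lem:unbounded}
If $\ord_\kappa(X)>2$, there is $U\subseteq\kk$ with $|U|\leq|X|$ and the following property. For every $g:{}^{<\kappa}\kappa\to\kappa$, some $w\in U$ satisfies $w(i)>g(w\res i)$ for unboundedly many $i$.
\end{lemma}

\begin{proof}
There are open sets $O_i\subseteq X$ such that $D=\bigcap_{i<\kappa}O_i$ is not $\Sig{2}(X)$. For $x\in X$, let $w_x(i)$ be the least $\xi$ with $[x\res\xi]\cap X\subseteq O_i$, and let $w_x(i)=\kappa$ if there is none. Put $U=\{w_x:x\in D\}$.

If $g$ is a counterexample, then $D$ is the union, over $t\in{}^{<\kappa}\kappa$, of the sets
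\[
D_t=\{x\in D:t\subseteq w_x\text{ and }w_x(i)\leq g(w_x\res i)\text{ for all }i\geq\dom t\}.
\]
We obtain a contradiction by showing that each $D_t$ is closed in $X$. Let $x\in X\setminus D_t$, and let $i$ be least such that $w_x$ violates the displayed requirement at $i$. Then $w_x\res i\in{}^i\kappa$. For $\xi<\kappa$, the statements $w_x(j)=\xi$ and $w_x(j)\leq\xi$ depend only on $x\res\xi$. So a proper initial segment of $x$ determines both $w_x\res i$ and the violation at $i$. The corresponding neighborhood of $x$ misses $D_t$.
\end{proof}

\begin{lemma}\label{lem:filters}
Let $\kappa=\mu^+$, let $U$ be as in Lemma~\ref{lem:unbounded}, and let $\bQ$ be a ${<}\kappa$-closed forcing of size $\kappa$. There is a family $\mathcal H$ of at most $|U|\cdot\kappa$ filters on $\bQ$ with the following property. For every $p\in\bQ$ and all open dense sets $D_j$, $j<\kappa$, some $H\in\mathcal H$ contains $p$ and meets every $D_j$.
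\end{lemma}

\begin{proof}
Enumerate ${}^\mu\bQ$ as $\langle r_\xi:\xi<\kappa\rangle$, and fix surjections $e_\xi:\mu\to\xi+1$ for $\xi<\kappa$. For $p\in\bQ$ and $k<\mu$, define conditions $q^k_t$ by recursion on $t\in{}^{<\kappa}\kappa$. Start with $q^k_\emptyset=p$, and choose lower bounds at limits. Put
\[
q^k_{t^\frown\xi}=r_{e_\xi(k)}(k)
\]
if this condition extends $q^k_t$, and $q^k_{t^\frown\xi}=q^k_t$ otherwise. Let $\mathcal H$ consist of the filters generated by the sequences $\langle q^k_{w\res i}:i<\kappa\rangle$, for $p\in\bQ$, $k<\mu$ and $w\in U$.

Let $p$ and the $D_j$ be given. For $t$ of length $i$, choose $g(t)$ such that for every $k<\mu$ the condition $r_{g(t)}(k)$ extends $q^k_t$ and lies in $\bigcap_{j\leq i}D_j$. Take $w\in U$ with $w(i)>g(w\res i)$ for unboundedly many $i$. For each such $i$ there is $k<\mu$ with $e_{w(i)}(k)=g(w\res i)$, and then
\[
q^k_{w\res(i+1)}\in\bigcap_{j\leq i}D_j.
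\]
Since $\mu<\kappa$, a single $k$ works for unboundedly many $i$. The filter belonging to $p$, $k$ and $w$ is as required.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:succ}]
Note that $|X|>\kappa$. Fix $2\leq\alpha<\kappa^+$ and a point $y$. The forcing $\bQ=\bL_\alpha(\{y\})$ has size $\kappa$. It equals $\bS[\{y\}]$, where $\bS$ is the set of leaf assignments.

Identify the leaves of $F_\alpha$ with $\kappa$. For a filter $H$ on $\bQ$ put $z_H=\bigcup_{p\in H}c_p^y$, and let $\dot z$ name this function for the generic filter. Take $\mathcal H$ from Lemma~\ref{lem:filters}, and put $Y_\alpha=\{z_H:H\in\mathcal H\}\cap{}^\kappa2$.

Define $B_\nu=\{z\in{}^\kappa2:z(\nu)=1\}$ for leaves $\nu$. For other nodes $\eta$, let $B_\eta$ be the intersection of the complements of the sets $B_\nu$ for children $\nu$ of $\eta$. For a root $\rho$, the set $B_\rho$ is $\Pii{\alpha}$, and $\bv{\dot z\in B_\rho}=\bv{L_y(\rho)=1}$.

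Let $B$ be any $\Sig{\alpha}$ subset of ${}^\kappa2$, given by a code. Induction on the code shows that $\bv{\dot z\in B}\in\Sigma_\alpha(\bS)$. By Corollary~\ref{cor:notsigma} with $a=1$, some condition $p$ therefore forces $\dot z\in B\mathbin{\triangle}B_\rho$.

For each Borel code $C$ there are $\kappa$ open dense sets such that every filter $H$ meeting them has $z_H\in{}^\kappa2$ and satisfies
\[
z_H\in C\iff\text{some member of }H\text{ forces }\dot z\in C.
\]
To see this by induction on the code, require $H$ to assign all leaves in each bounded set, to decide $\dot z\in C'$ for each subcode $C'$, and to choose a term of each union which it forces to contain $\dot z$.

Apply this to $B\mathbin{\triangle}B_\rho$ and a filter in $\mathcal H$ containing $p$. We get a point of $Y_\alpha$ in $B\mathbin{\triangle}B_\rho$. As $B$ was arbitrary, $\ord_\kappa(Y_\alpha)>\alpha$. Since $|Y_\alpha|\leq|X|$, the space $Y=X\cup\bigcup_{2\leq\alpha<\kappa^+}Y_\alpha$ has size $|X|$ and order $\kappa^+$.
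\end{proof}

\begin{corollary}
If $\kappa$ is a successor cardinal and all spaces of size $\lambda>\kappa$ have the same order, then that order is $2$ or $\kappa^+$.
\end{corollary}

We do not know whether the analogue of Theorem~\ref{th:all} can hold at an inaccessible $\kappa$.

\end{document}
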